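# Double scaling limit of multi-matrix models at finite $D$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $U(N)^2\times O(D)$ multi-matrix model with all quartic interactions and the bipartite $U(N)\times O(D)$ model with tetrahedral interaction. Bonzom, Nador and Tanasa obtained their double scaling limit at $D=\infty$, where only graphs of vanishing grade survive. Here we sum over all grades. For every $D$ above an absolute constant, we find the leading singularity of the 2-point function at every genus $g$. Its exponent is $(1-3g)/2$, instead of $(1-2g)/2$ at $D=\infty$, and its amplitude is determined by the planar one. The double scaling limit at finite $D$ is therefore a divergent Airy series. Our estimates are uniform in $D$. They show that the summable large $D$ limit holds for $D\ll N^2\ll D^5$, and they give the crossover at $N^2\sim D^5$.

## I. Introduction

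Models of $D$ matrices of size $N$ with an $O(D)$ symmetry admit a double expansion [2–4], in which $1/N$ counts the genus $g$ and $1/\sqrt D$ counts a non-negative integer $l$, the grade. The graphs with $g=l=0$ are melonic. Benedetti, Carrozza, Toriumi and Valette [5] described the graphs of grade zero in the tetrahedral $U(N)^2\times O(D)$ model and found a summable scaling limit governed by binary trees.

Bonzom, Nador and Tanasa [1] treated the two models considered here with the scheme decomposition of [6, 7]. They proved that there are finitely many schemes at fixed $(g,l)$, and that binary trees again dominate the double scaling limit at $l=0$. The grades $1$ and $2$ of the model of [5] were classified later by Avohou, Toriumi and Vancraeynest [8].

These works fix the grade. At finite $D$ all grades contribute and the critical point moves, so they do not determine the critical behavior, even for planar graphs. In this article we carry out the sum over the grade. Set

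$$\varepsilon=D^{-1/2},\qquad \eta=\frac D{N^2},\qquad \hbar=\frac1{N^2D}=\eta\varepsilon^4 .$$

Let $z$ be the tetrahedral coupling and $\beta z$ the pillow coupling, with $\beta\ge0$ fixed ($\beta=0$ in the bipartite model). The normalized 2-point function expands as

$$G=\sum_{g\ge0}\eta^g\,G_g(z,\varepsilon),\qquad G_g=\sum_{l\ge0}\varepsilon^l\,G_{g,l}(z).$$

Define $c_0=-1$ and

$$2c_j=(3j-4)c_{j-1}+\sum_{a=1}^{j-1}c_ac_{j-a}\qquad(j\ge1),\tag{1}$$

so that $c_1=\frac12$, $c_2=\frac58$, $c_3=\frac{15}8$. Up to normalization, these are Wright's constants [9].

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. In both models there are real-analytic functions $z_c,G_c,\alpha,\kappa$ on $[0,\varepsilon_0]$, with $z_c>0$, $\alpha>0$ and $\kappa(0)>0$, such that every $G_g(\cdot,\varepsilon)$ has radius of convergence $z_c(\varepsilon)$. As $\zeta=1-z/z_c(\varepsilon)\to0^+$, we have $G_0=G_c-\alpha\sqrt\zeta+O(\zeta)$ and, for $g\ge1$,*

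$$G_g=\sum_{j=0}^g\varepsilon^{4j}\,\zeta^{\frac{1-j}2-g}\left[c_j\,\alpha^{1-j}\binom{(1-3j)/2}{g-j}(-\kappa)^{g-j}+O(\sqrt\zeta)\right].\tag{2}$$

*The error terms are uniform in $\varepsilon\in[0,\varepsilon_0]$.*

At $\varepsilon=0$ only the term $j=0$ remains, and it is the contribution of the binary trees of [1]. At any finite $D\ge D_0:=\varepsilon_0^{-2}$, the term $j=g$ dominates instead.

**Theorem 2.** *Fix $D\ge D_0$ and $g\ge0$. Then*

$$[z^n]G_g\sim p\,\frac{c_g\,\alpha^{1-g}D^{-2g}}{\Gamma\big(\frac{3g-1}2\big)}\;n^{3(g-1)/2}\,z_c^{-n}.$$

*Here $p=1$ in the $U(N)^2\times O(D)$ model. In the bipartite model $p=2$ and $n$ is even.*

As in [1], a double scaling limit is taken genus by genus, here in the series $\widehat G=(G_0-G_c)+\sum_{g\ge1}\eta^gG_g$. Let $Y(s)=\sum_{j\ge0}c_js^{(1-3j)/2}$. This series diverges. It is the asymptotic expansion of $-2\frac d{ds}\log \mathrm{Bi}(2^{-2/3}s)$, where $\mathrm{Bi}$ is the growing Airy function.

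**Theorem 3.** *Let $D\ge D_0$ and fix $s>0$.*

1. *If $N^2/D^5\to\infty$, in particular if $D$ is fixed, and $\zeta=s(\hbar/\alpha)^{2/3}$, then $\alpha^{-2/3}\hbar^{-1/3}\widehat G\to Y(s)$.*
2. *If $D\to\infty$ and $\kappa\alpha^{2/3}(D^5/N^2)^{1/3}\to\nu\in(0,\infty)$, the same scaling gives $Y(s-\nu)$. The term $c_j\nu^i$ of its expansion comes from genus $i+j$.*
3. *If $N^2/D\to\infty$, $N^2/D^5\to0$ and $\zeta=s\kappa\eta$, then*
$$\frac{\widehat G}{\alpha\sqrt{\kappa\eta}}\to-\sqrt s+2\sum_{g\ge1}\frac{\mathrm{Cat}_{g-1}}{4^g}\,s^{\frac12-g},$$
*which sums to $-\sqrt{s-1}$ for $s\ge1$.*

The third case is the double scaling limit of [1, 5], now with its range of validity. The constant $D_0$ does not depend on $g$ or $\beta$. Our proof gives an explicit value, but it is astronomically large, and we claim nothing for small $D$.

The exponents and the Airy function above are those of branched polymers with loops, studied by Ambjørn, Durhuus and Jónsson [10] and by Jurkiewicz and Krzywicki [11]. A branched polymer phase has long been expected in models with many matrices, see for instance [12]. To our knowledge it had not been established for the present models at any finite $D$.

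The proof has three steps.

1. We show that graphs with few $O(D)$-loops of length two are summable over the grade, beyond the critical point (Section III). The idea of bounding local configurations by the genus comes from [7, 1].
2. We trade the loops of length two for a double-trace interaction, by an exact identity (Section IV). Double traces are then handled by an auxiliary Gaussian variable, as in [13, 14].
3. We show that only the $O(D)$-singlet mode of this variable becomes critical, and we identify the dominant diagrams (Sections V and VI).

## II. The models and their large $N$, large $D$ expansion

### A. Definition of the models

Let $X_1,\dots,X_D$ be complex $N\times N$ matrices. We write $\mathrm{Tr}$ and $\mathrm{tr}$ for the traces in dimensions $N$ and $D$, and $\langle\cdot\rangle=\frac1D\mathrm{tr}$. Put

$$Q_{\mu\nu}=\mathrm{Tr}\,X_\mu X_\nu^\dagger,\qquad R=\sum_\mu X_\mu X_\mu^\dagger,\qquad R'=\sum_\mu X_\mu^\dagger X_\mu .$$

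The tetrahedral interaction of the $U(N)^2\times O(D)$ model is $I=\sum_{\mu,\nu}\mathrm{Tr}\,X_\mu X_\nu^\dagger X_\mu X_\nu^\dagger$. That of the bipartite model is $I=\frac12\sum_{\mu,\nu}(\mathrm{Tr}\,X_\mu X_\nu X_\mu X_\nu+\text{c.c.})$. After rescaling $X$ by $\sqrt D$, the actions of [1] are the case $m=1$ of

$$S=-Nm\,\mathrm{tr}\,Q+S_1(z)+\frac{\beta z}2\big(\mathrm{tr}\,Q^2+\mathrm{tr}\,QQ^T\big),\tag{3}$$

$$S_1(z)=\frac{N\varepsilon z}2\,I+\frac{N\varepsilon^2\beta z}2\big(\mathrm{Tr}\,R^2+\mathrm{Tr}\,R'^2\big).$$

All integrals are formal power series in the coupling. With $Z=\int e^S$, the 2-point function is $G=-\hbar\,\partial_m\log Z$. We take $m=1$ unless $m$ is displayed. Rescaling $X$ gives $G(m,z)=m^{-1}G(1,z/m^2)$, so at $m=1$

$$-\partial_mG=(1+2z\partial_z)G,\qquad \partial_m^2G=(2+2z\partial_z)(1+2z\partial_z)G.\tag{4}$$

We use the known fact that every connected Feynman graph of either model has grade $l\ge0$ [2–4], see also [1].

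### B. Feynman graphs, genus and grade

A *single-trace graph* $M$ is a connected Feynman graph of $S_1$. It is a 4-regular map on an oriented surface, and each edge joins an $X$ half-edge to an $X^\dagger$ half-edge. Two $O(D)$ strands pass through each vertex, in one of two ways.

- At a *crossing*, which comes from $I$, each strand joins two opposite half-edges of the same type.
- At a *contact*, which comes from $\mathrm{Tr}\,R^2$ or $\mathrm{Tr}\,R'^2$, each strand joins two adjacent half-edges of different types.

The closed strands are called *loops*. They are the straight cycles of [1]. Let $n_\times$, $n_\circ$ and $\varphi$ be the numbers of crossings, contacts and loops, and $v=n_\times+n_\circ$. The grade is

$$l=2+2g+n_\times+2n_\circ-2\varphi .\tag{5}$$

We give size $1$ to a crossing and size $2$ to a contact. The *length* $|c|$ of a loop $c$ is the total size of the vertices it visits, counted with multiplicity. It is even, because the orientation of the edges reverses exactly at the crossings. Equation (5) becomes

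$$\sum_c\frac{|c|-4}2=l-2-2g.\tag{6}$$

A loop is *short* if $|c|=2$ and *medium* if $|c|=4$. A short loop either visits one contact or makes two visits to crossings.

With quadratic term $-N\,\mathrm{tr}(C^{-1}Q)$ and coupling $x$, the amplitude of $M$ is

$$\hbar^{-1}\eta^g\varepsilon^l\beta^{n_\circ}x^{v}\prod_c\langle C_c\rangle .\tag{7}$$

Here $C_c$ is the word obtained by following $c$ and writing $C$ or $C^T$ for each edge, according to its orientation.

### C. Ladders

A *rung* is either a contact, or a pair of crossings joined by two edges which bound a face of degree two. Each of its two strands has one $X$ leg and one $X^\dagger$ leg. We order the strands and call them left and right.

There are at most two ordered rungs of each kind. For a contact, the $X^\dagger$ leg of the left strand follows or precedes its $X$ leg. For a pair of crossings, consider the crossing at the $X$ end of the left internal edge. There the right internal edge follows or precedes the left one, and this determines the rest.

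A *ladder* is a non-empty sequence of ordered rungs, where the right strand of each rung is glued to the left strand of the next one. This gluing is unique, since it joins $X$ to $X^\dagger$. Define $\rho>0$ by

$$2\rho^2+2\beta\rho=\tfrac34 .$$

With weight $\beta^{n_\circ}\rho^{v}$, the total weight of all ladders is at most $\sum_{q\ge1}(3/4)^q=3$.

## III. Summability of the graphs with few short loops

Summing over the grade requires a quantitative counterpart of the finiteness of schemes.

**Lemma 1.** *Let $M$ be a single-trace graph of genus $g$ and grade $l$ with at most $k$ short loops. Then $M$ contains vertex-disjoint ladders whose number, plus the number of vertices outside them, is at most $60l+80k+3400g+9$.*

*Proof.* If $\varphi\le3$, then $v\le l+4$ by (5) and no ladder is needed. Assume $\varphi\ge4$.

Two distinct loops are *neighbors* if they share a vertex. For a medium loop $c$, let $M_c$ be the submap formed by $c$ and its medium neighbors. Call a loop $c$ *good* if it is medium and $M_c$ is planar, and *bad* otherwise.

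*Bad loops.* If $|c|\ge6$, then $|c|\le6\cdot\frac{|c|-4}2$. By (6), the loops which are not medium have total length at most $6(l+k)+2k$.

Take a maximal family of bad medium loops whose submaps $M_c$ are vertex-disjoint. It has at most $g$ members, since the genera of disjoint submaps add up to at most $g$. Every bad medium loop is at distance at most $3$ from a member, in the neighbor graph of medium loops. That graph has degrees at most $4$, so there are at most $85g$ bad medium loops. The total length of the bad loops is thus

$$\Lambda\le6l+8k+340g .$$

*Good loops.* Let $c$ be good and let $c'$ be a medium neighbor. Two closed curves on the sphere cross an even number of times, so the common vertices of $c$ and $c'$ have total size $2$ or $4$. Size $4$ would give $M=c\cup c'$. Hence they share exactly one contact or exactly two crossings.

It follows that $c$ has at most two medium neighbors. If it has two, it is a simple curve and has no other neighbor. The components of the neighbor graph of good loops are therefore paths or cycles, and a cycle contains all the loops of $M$. If there is a bad loop, each component shares a vertex with one. So there are at most $\max(1,\Lambda)$ components.

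Let $c_1,\dots,c_q$ be a component, listed in order, and let $1<i<q$. The loops $c_{i-1}$ and $c_{i+1}$ are disjoint, since a cycle of length three would give $\varphi=3$.

If one of them crosses $c_i$ twice, these two crossings are consecutive on $c_i$. This is clear if $c_i$ has three vertices. If it has four, and the crossings with $c_{i-1}$ and $c_{i+1}$ alternated, then these two loops would contain arcs with interlaced endpoints in one of the discs bounded by $c_i$. They would then meet.

Now let $2\le i\le q-2$, and suppose that $c_i$ and $c_{i+1}$ cross at $a$ and $b$. Then $a$ and $b$ are joined by an edge $e$ of $c_i$ and an edge $e'$ of $c_{i+1}$. Consider the simple closed curve $e\cup e'$ in the planar map $M_{c_i}$.

The edges $e$ and $e'$ are adjacent around $a$, so the other two half-edges at $a$ lie on one side of the curve. The same holds at $b$. These two sides coincide, because the rest of $c_i$ joins $a$ to $b$ without meeting the curve. Hence $e\cup e'$ bounds a face.

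The intersections $c_i\cap c_{i+1}$ for $2\le i\le q-2$ are thus rungs, and they form a ladder if $q\ge4$. The remaining vertices of the component lie on $c_1$ or $c_q$, so there are at most $8$ of them. At most $\Lambda$ vertices lie on bad loops. The total is at most $\Lambda+9\max(1,\Lambda)\le10\Lambda+9$. ∎

From now on, $\varepsilon_0$ is defined by $(2\varepsilon_0)^{1/60}=1/25000$.

**Proposition 1.** *For all $g$ and $k$, the sum of $\beta^{n_\circ}x^v\varepsilon^l$ over single-trace graphs of genus at most $g$ with at most $k$ short loops converges absolutely for $|x|\le\rho$ and $|\varepsilon|\le2\varepsilon_0$.*

*Proof.* Shrink each ladder of Lemma 1 to a vertex, by contracting a spanning tree and deleting the other internal edges. This gives a connected 4-regular map of genus at most $g$ with $v'\le60l+c$ vertices, where $c$ depends only on $g$ and $k$.

Bender and Canfield [15] proved that the number of rooted maps of genus $g$ with $e$ edges is $O(e^{5(g-1)/2}12^e)$. Since $e=2v'$, there are $O(145^{v'})$ possible reduced maps.

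To recover $M$, choose at each vertex a crossing, a contact or a ladder, together with one of the $24$ ways to attach its legs. These choices have total weight at most $24(2\rho+2\beta\rho+3)\le168$. Moreover $|\varepsilon|^l\le25000^{c-v'}$. As $145\cdot168<25000$, the sum over $v'$ converges. ∎

## IV. Removal of the short loops

### A. The subtracted model

Let $H$ be a $D\times D$ matrix of formal variables and $C=(1-H)^{-1}$. For each loop define

$$p_c(H)=\begin{cases}\langle C\rangle-1&\text{if $c$ is short and visits a contact,}\\ \langle CC^T\rangle-(1-\eta x^2)^{-1}&\text{if $c$ is short and visits crossings,}\\ \langle C_c\rangle&\text{otherwise.}\end{cases}$$

The free energy of the *subtracted model* is

$$W(H)=-\langle\log(1-H)\rangle+\sum_M\frac{\eta^g\varepsilon^l\beta^{n_\circ}x^v(1-\eta x^2)^{n_\times}}{|\mathrm{Aut}\,M|}\prod_cp_c(H)=\sum_{h\ge0}\eta^hW_h(H).$$

**Lemma 2.** *Up to a factor independent of $H$,*

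$$e^{W(H)/\hbar}=\int\exp\Big(-N\,\mathrm{tr}\big((1-H+2\beta x)Q\big)+S_1(x)-\frac{x^2}2\,\mathrm{tr}\,QQ^T\Big).$$

*Proof.* Put $x'=x(1-\eta x^2)$ and $u=(1-\eta x^2)^{-1}$. Expand the product over short loops, and call a loop *marked* when the subtracted constant is chosen. By (7), the unmarked loops have their ordinary weights, in a model with tetrahedral coupling $x'$ and pillow coupling $\beta x$. We sum over the marked loops.

*Contacts.* A short loop at a contact is a self-contraction of $R$ or $R'$, which equals $\mathrm{tr}\,C$ times the identity. Summing over marks therefore replaces $R$ by $R-D$ and $R'$ by $R'-D$. Up to a constant, this adds $-2\beta xN\,\mathrm{tr}\,Q$ to the action.

*Crossings.* Let $U_{ab,cd}=\sum_\mu(X_\mu)_{ab}(X_\mu)_{cd}$, which is symmetric under $ab\leftrightarrow cd$. Let a dot denote the sum over all indices. Then $U\cdot\bar U=\mathrm{tr}\,QQ^T$, and

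$$I=U\cdot\tau\bar U,\quad(\tau U)_{ab,cd}=U_{cb,ad}\qquad\text{(first model)},$$

$$I=\tfrac12\big(U\cdot\tau U+\bar U\cdot\tau\bar U\big),\quad(\tau U)_{ab,cd}=U_{bc,da}\qquad\text{(bipartite model)}.$$

In both cases $\tau$ is a symmetric involution on tensors with the symmetry of $U$. Put $\Sigma=(U,\bar U)$ and let $J$ exchange the two components. Then $2I=\Sigma\cdot\mathcal T\Sigma$ for a symmetric involution $\mathcal T$ which commutes with $J$. The tetrahedral term is $\frac12\Sigma\cdot V\Sigma$ with $V=\frac12N\varepsilon x'\mathcal T$.

A short loop at crossings is a full contraction of a $U$ with a $\bar U$. It equals $2N^{-2}\mathrm{tr}\,CC^T$ times the identity. Summing over marks therefore amounts to shifting $\Sigma$ by a formal Gaussian variable with covariance $\mathcal G=-2DuN^{-2}J$.

The Gaussian integration gives a determinant independent of $X$ and $H$, and it replaces $V$ by $V(1-\mathcal GV)^{-1}$. We have $-\mathcal GV=x\sqrt\eta\,J\mathcal T$ and $(J\mathcal T)^2=1$, so

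$$V(1-\mathcal GV)^{-1}=\tfrac12N\varepsilon x\big(\mathcal T-x\sqrt\eta\,J\big).$$

Since $N\varepsilon\sqrt\eta=1$, the resulting interaction is $\frac12N\varepsilon xI-\frac12x^2\,\mathrm{tr}\,QQ^T$. ∎

For $r\ge1$, let $V_{h,r}[H_1,\dots,H_r]$ be the $r$-th differential of $W_h$ at $H=0$.

**Lemma 3.** *$V_{h,r}$ is a finite linear combination of products of normalized traces, in which each $H_i$ occurs once, possibly transposed. Its coefficients are power series in $x$ and $\varepsilon$ which do not otherwise depend on $D$. They are holomorphic for $|x|<\rho$ and $|\varepsilon|<2\varepsilon_0$. For $h=0$ their Taylor coefficients are non-negative.*

*Proof.* Each derivative inserts some $H_i$ on an edge. At $H=0$, a short loop without insertion has weight $0$ or $-\eta x^2/(1-\eta x^2)$. Only graphs of genus at most $h$ with at most $h+r$ short loops can therefore contribute to $V_{h,r}$.

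The insertions and the expansion in $\eta$ give factors which are polynomial in $x$ and bounded by a polynomial in $v$. Holomorphy then follows from Proposition 1. For $h=0$ no subtracted constant survives, so all terms are non-negative. ∎

In particular we may write

$$V_{0,1}[H]=w\langle H\rangle,\qquad V_{0,2}[H,H']=\chi_1\langle HH'\rangle+\chi_2\langle HH'^T\rangle+\chi_3\langle H\rangle\langle H'\rangle .$$

Set $\chi=\chi_1+\chi_2+\chi_3$ and $\theta=V_{0,3}[1,1,1]$. The series $w=1+\cdots$ counts rooted planar graphs in which no loop is short, except possibly the one carrying the root. For $x>0$ we have $\chi_3>0$, because of the planar graph made of two loops crossing twice, which has grade zero.

### B. Expansion on diagrams

Let $\gamma=1+O(x)$ be a power series independent of $m$ and $\eta$, to be chosen below. Rescale $X\to\sqrt\gamma X$ in (3) and set $x=z\gamma^2$. In Lemma 2, the derivative $\partial_{\mu\nu}=\partial/\partial H_{\mu\nu}$ inserts $NQ_{\nu\mu}$. Hence, up to a factor independent of $m$,

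$$Z=\exp\Big(\frac{\hbar D}2\sum_{\mu,\nu}\big(\beta x\,\partial_{\mu\nu}\partial_{\nu\mu}+(\beta x+x^2)\,\partial_{\mu\nu}^2\big)\Big)\,e^{W(H)/\hbar}\,\Big|_{H=(1-m\gamma+2\beta x)1}.\tag{8}$$

Let $T$ be the transposition and $\Pi H=\langle H\rangle1$. Through the bilinear form $\langle HH'\rangle$, the operators $1$, $T$ and $\Pi$ correspond to the tensors

$$D\sum_{\mu,\nu}E_{\mu\nu}\otimes E_{\nu\mu},\qquad D\sum_{\mu,\nu}E_{\mu\nu}\otimes E_{\mu\nu},\qquad 1\otimes1,\tag{9}$$

where the $E_{\mu\nu}$ are the matrix units. Equation (8) is then a formal Gaussian average with covariance $\hbar B$, where $B=\beta x+(\beta x+x^2)T$. The eigenvalues of $B$ on symmetric and antisymmetric matrices are

$$b_+=2\beta x+x^2,\qquad b_-=-x^2 .$$

By Wick's theorem, $\hbar\log Z$ is a sum over connected *diagrams* $\Gamma$ with weight $1/|\mathrm{Aut}\,\Gamma|$. Each edge carries $B$. Each vertex has a label $h\ge0$ and carries a differential of $W_h$.

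A diagram of cycle rank $b(\Gamma)$ has a factor $\hbar^{b(\Gamma)}\eta^{\sum h}$. It therefore contributes to genus $g=b(\Gamma)+\sum h$, with a factor $\varepsilon^{4b(\Gamma)}$. Applying $-\partial_m$ attaches a leg which carries $\gamma\cdot1$.

These expansions are identities of power series in $x$. Their coefficients are polynomials in $\eta$ and Laurent polynomials in $\varepsilon$. As they hold for all integers $N$ and $D\ge2$, they hold for arbitrary $\eta$ and $\varepsilon$.

## V. Singularity analysis

Throughout this section $0\le\varepsilon\le\varepsilon_0$.

### A. Genus zero

At genus zero the diagrams are trees with all labels equal to $0$. Write $f(y)=W_0(y\cdot1)$. The usual equation for rooted trees gives

$$G_0(m)=\gamma f'(y),\qquad y=1-m\gamma+2\beta x+b_+f'(y).\tag{10}$$

We choose $\gamma$ so that $y=0$ at $m=1$. This means

$$\gamma=\Phi(x):=1+2\beta x+(2\beta x+x^2)\,w(x,\varepsilon),$$

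and yields the parametrization

$$x=z\,\Phi(x)^2,\qquad G_0=\Phi(x)\,w(x,\varepsilon).\tag{11}$$

The coefficients $\Phi_n$ of $\Phi$ are at least those of $1+4\beta x+x^2$. On $(0,\rho)$ the function

$$\Phi-2x\Phi'=1-\sum_{n\ge1}(2n-1)\Phi_nx^n$$

therefore has negative derivative and is at most $1-4\beta x-3x^2$. Since $3\rho^2+4\beta\rho\ge\frac98$, it has a unique zero $x_c(\varepsilon)$ in $(0,\rho)$, and this zero is simple. Thus the critical point lies strictly inside the domain given by Lemma 3.

The singular inversion theorem [16, Section VI.7] now applies to (11). The series $x(z)$ has non-negative coefficients, radius of convergence $z_c=x_c/\Phi(x_c)^2$, and $x(z_c)=x_c$. If $\Phi$ is aperiodic, then $x(z)$ is analytic with $|x(z)|<x_c$ at all other points of the closed disc. If $\Phi$ has period two, the same holds away from $\pm z_c$.

Because the zero is simple, $x_c$ and $z_c$ are analytic in $\varepsilon$. For the same reason $x=x_c-a(\varepsilon)\sqrt\zeta+\cdots$ is analytic in $(\sqrt\zeta,\varepsilon)$ near $\zeta=0$, with $a>0$. As $(\Phi w)'>0$, we obtain

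$$G_0=G_c-\alpha\sqrt\zeta+O(\zeta),\qquad\alpha>0.\tag{12}$$

Next, the operator $V_{0,2}B$ has eigenvalues

$$K_0=b_+\chi,\qquad K_\pm=b_\pm(\chi_1\pm\chi_2)$$

on scalar, symmetric traceless and antisymmetric matrices respectively. Differentiating (10) in $m$, at fixed $x$ and $\gamma$, gives

$$-\partial_mG_0=\frac{\gamma^2\chi}{1-K_0},\qquad\partial_m^2G_0=\frac{\gamma^3\theta}{(1-K_0)^3}.\tag{13}$$

By (4) and (12), $-\partial_mG_0$ is positive and finite on $[0,z_c)$ and diverges at $z_c$. The numerator $\gamma^2\chi$ stays positive and bounded. Hence $K_0<1$ on $[0,x_c)$ and $K_0(x_c)=1$. Since the coefficients are non-negative and $\chi_3>0$,

$$K_0'(x_c)>0,\qquad |K_\pm(x)|\le K_+(x_c)<1\quad\text{for }|x|\le x_c.\tag{14}$$

Only the singlet mode becomes critical.

By (4), the left-hand sides of (13) are equivalent to $\alpha\zeta^{-1/2}$ and $\alpha\zeta^{-3/2}$. Using $b_+\chi=1$ at $x_c$, we find

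$$1-K_0=\frac{\gamma^2}{b_+\alpha}\sqrt\zeta\,\big(1+O(\sqrt\zeta)\big),\qquad\theta=\frac{\gamma^3}{b_+^3\alpha^2},\tag{15}$$

where $\gamma$, $b_+$ and $\theta$ are evaluated at $x_c$.

### B. Higher genus

**Proposition 2.** *For $g\ge1$,*

$$G_g=\sum_{j=0}^g\frac{\varepsilon^{4j}\,R_{g,j}(x,\varepsilon)}{(1-K_0)^{2g-1+j}},$$

*where the $R_{g,j}$ are holomorphic near every point with $0\le\varepsilon\le\varepsilon_0$ and $|x|\le x_c(\varepsilon)$.*

*Proof.* *Reduction to finitely many diagrams.* In a diagram with one leg, prune the dangling trees whose labels are all $0$. Summing over them moves the point of evaluation to the solution of (10), which is $H=0$. The vertices then carry the forms $V_{h,r}$.

Next sum over the sequences of bivalent vertices of label $0$. The leg is multiplied by $(1-K_0)^{-1}$, and $B$ is replaced with

$$B(1-V_{0,2}B)^{-1}=P+\frac{b_+}{1-K_0}\Pi,\qquad P=\frac{b_+}{1-K_+}\Big(\frac{1+T}2-\Pi\Big)+\frac{b_-}{1-K_-}\,\frac{1-T}2 .$$

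By (14), $P$ is holomorphic in the required domain. In the remaining diagrams, every vertex of label $0$ has valence at least $3$, the leg included. We call such diagrams *stable*. There are finitely many at each genus.

Expand over the set $E$ of edges which carry the term $b_+\Pi/(1-K_0)$, the other edges carrying $P$. Set $j=b(\Gamma)-b(\Gamma\setminus E)$. We bound separately the power of $\varepsilon$ and the order of the pole.

*The power of $\varepsilon$.* Expand each vertex in products of normalized traces, and each $P$ in $1$, $T$ and $\Pi$. By (9), an edge carrying $\Pi$ can be deleted, and so can the leg. Traces which become empty are equal to $1$.

What remains is a possibly non-orientable ribbon graph. Say it has $t$ vertices (the traces), $e$ edges, $F$ faces and $k$ components. Its value is $D^{e-t+F}$. Euler's inequality $t-e+F\le2k$ bounds the exponent by $2(e-t+k)$, twice the cycle rank.

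This ribbon graph comes from $\Gamma\setminus E$ by deleting edges and splitting vertices, and neither operation increases the cycle rank. Its value is thus $\varepsilon^{-4b(\Gamma\setminus E)}$ times a non-negative power of $\varepsilon$. Together with the factor $\varepsilon^{4b(\Gamma)}$, the term is divisible by $\varepsilon^{4j}$.

*The order of the pole.* Contract each component of $\Gamma\setminus E$ to a vertex. Label it by the sum of the labels of the component plus its cycle rank. This gives a stable diagram $\Gamma_E$ with edge set $E$, cycle rank $j$ and total label $g-j$. Counting half-edges gives

$$\sum_{\text{vertices of }\Gamma_E}(\text{valence}-3+2\,\text{label})=2g-2+j-|E|.\tag{16}$$

Every term on the left is non-negative. The pole has order $|E|+1$, which is therefore at most $2g-1+j$. All other factors are holomorphic by Lemma 3. ∎

## VI. Identification of the dominant diagrams and double scaling limit

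### A. Dominant diagrams

Fix $j$ and put $i=g-j$. By (16), the pole has maximal order exactly when every vertex of $\Gamma_E$ is of one of two kinds.

- A trivalent vertex of label $0$. It comes from a single vertex of $\Gamma$ and has weight $\theta$.
- A leaf of label $1$. It comes from a vertex $V_{1,1}$, or from a vertex $V_{0,3}$ with a self-loop carrying $P$. Its total weight is
$$\omega=V_{1,1}[1]+\tfrac12\varepsilon^4\,V_{0,3}[1,P].$$

The power counting above shows that $\omega$ is holomorphic, also at $\varepsilon=0$. Such a diagram has $i$ leaves, $2j+i-1$ trivalent vertices and $3j+2i-2$ edges besides the leg.

Let $c_{j,i}$ be the sum of $1/|\mathrm{Aut}|$ over these diagrams.

**Lemma 4.** *For $(j,i)\ne(0,0)$, we have $c_{j,i}=c_j\,(-2)^i\binom{(1-3j)/2}{i}$.*

*Proof.* Take $i=0$. Remove the vertex which carries the leg, and label its two other half-edges in one of two ways. If the diagram becomes disconnected, we get an ordered pair of diagrams with positive cycle ranks adding up to $j$.

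Otherwise we get a diagram of rank $j-1$ with two legs. For $j=1$ it is a bare edge. For $j\ge2$ it is obtained from a diagram with one leg by attaching a second leg to that leg or to an edge, which can be done in $3j-4$ ways. Hence the $c_{j,0}$ satisfy (1).

A new marked leaf can likewise be attached to the leg or to any edge. This gives $(i+1)c_{j,i+1}=(3j+2i-1)c_{j,i}$. Together with $c_{0,1}=1$, the formula follows. ∎

*Proof of Theorem 1.* The claim for $g=0$ is (12). For $g\ge1$, the dominant diagrams of rank $j$ contribute

$$c_{j,i}\,\varepsilon^{4j}\,\frac\gamma{1-K_0}\Big(\frac{b_+}{1-K_0}\Big)^{3j+2i-2}\theta^{2j+i-1}\omega^i .$$

Define $\kappa=2b_+\omega/\gamma$ at $x=x_c(\varepsilon)$, which is analytic in $\varepsilon$. By (15), the leading part of this contribution is

$$c_{j,i}\;\alpha\sqrt\zeta\;\Big(\frac{\varepsilon^4}{\alpha\zeta^{3/2}}\Big)^j\Big(\frac\kappa{2\zeta}\Big)^i .$$

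With Lemma 4, this is the $j$-th term of (2). The other diagrams with the same $j$ keep the factor $\varepsilon^{4j}$ and have a pole of lower order. The errors are uniform, because the quantities $\zeta^{(2g-1+j)/2}R_{g,j}/(1-K_0)^{2g-1+j}$ are analytic in $(\sqrt\zeta,\varepsilon)$ near the compact set $\{0\}\times[0,\varepsilon_0]$.

At $g=1$ and $\varepsilon=0$, Equation (2) reads $G_{1,0}=\frac12\alpha\kappa\,\zeta^{-1/2}+O(1)$. It is shown in [1] that the dominant schemes of genus one and grade zero have one broken chain, so $G_{1,0}$ diverges at the critical point. Its coefficients are non-negative, hence $\kappa(0)>0$.

Finally, Proposition 2 shows that $G_g$ is analytic for $|z|<z_c$. It is singular at $z_c$, by the term $j=g$ of (2) if $\varepsilon>0$ and by the term $j=0$ if $\varepsilon=0$. ∎

*Proof of Theorem 2.* In the first model $w=1+2\varepsilon x+\cdots$ up to non-negative terms, so $\Phi_2,\Phi_3>0$ and $\Phi$ is aperiodic. In the bipartite model all graphs have an even number of vertices. Then $\Phi$ has period two and $G_g$ is even in $z$.

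By Section V and Proposition 2, the only singularity of $G_g$ on $|z|=z_c$ is $z_c$ in the first case, and the only ones are $\pm z_c$ in the second. Near $z_c$, $G_g$ is meromorphic in $\sqrt\zeta$, with leading singular term $c_g\alpha^{1-g}\varepsilon^{4g}\zeta^{(1-3g)/2}$. The transfer theorem [16, Chapter VI] gives the result. ∎

### B. Double scaling limit

*Proof of Theorem 3.* The recursion (1) is equivalent to the Riccati equation $2Y'=Y^2-s$. The substitution $Y=-2\psi'/\psi$ turns it into $\psi''=s\psi/4$, and $c_0=-1$ selects the growing solution. The series diverges because $2c_j\ge(3j-4)c_{j-1}>0$.

Multiply (2) by $\eta^g$. The term with $i=g-j$ becomes

$$\alpha\sqrt\zeta\,\Big(\frac\hbar{\alpha\zeta^{3/2}}\Big)^j\Big(\frac\eta\zeta\Big)^i\left[c_j\binom{(1-3j)/2}{i}(-\kappa)^i+O(\sqrt\zeta)\right].$$

In all three regimes $\zeta\to0$.

If $\zeta=s(\hbar/\alpha)^{2/3}$, then $\hbar/(\alpha\zeta^{3/2})=s^{-3/2}$ and $\eta/\zeta=\alpha^{2/3}(D^5/N^2)^{1/3}/s$. In the first regime only $i=0$ survives, which gives $Y(s)$. In the second, the sum over $i$ is the binomial expansion of $c_j(s-\nu)^{(1-3j)/2}$.

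In the third regime $D\to\infty$, so $\kappa\to\kappa(0)>0$. With $\zeta=s\kappa\eta$, the ratio $\hbar/\zeta^{3/2}$ is of order $ND^{-5/2}$ and tends to zero. Only $j=0$ survives, and we conclude with $-(-1)^g\binom{1/2}g=2\cdot4^{-g}\,\mathrm{Cat}_{g-1}$. ∎

The factor $\varepsilon^{4j}$ has a simple reading in terms of schemes. A non-separating broken chain costs one unit of genus and four units of grade [1], so it is absent at $D=\infty$. At finite $D$, each such chain gives one more factor $\zeta^{-1/2}$ than a leaf of the binary tree does. This turns the trees into trivalent graphs.

The planar case also answers an enumeration question for large $D$. In the first model with $\beta=0$, the number $a_n(D)=D^{n/2}[z^n]G_0$ counts rooted 4-regular planar maps with $n$ vertices, with weight $D$ for each straight cycle not carrying the root. These are the colored plane curves of Schaeffer and Zinn-Justin [17], who conjectured their exponent for $0\le D<2$. Theorem 2 gives, for all real $D\ge D_0$,

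$$a_n(D)\sim\frac\alpha{2\sqrt\pi}\,\Big(\frac{\sqrt D}{z_c}\Big)^n\,n^{-3/2},$$

whereas the exponent is $-5/2$ at $D=1$. The smallest $D$ beyond which the exponent $-3/2$ holds is not known.
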